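\documentclass[12pt]{iopart}
\begin{document}

\title[Wroblewski Parameter \& Infinite Volume]{The Wroblewski Parameter from Lattice QCD in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strangeness enhancement in heavy ion collisions is measured by the Wroblewski
parameter, whose lattice counterpart is the ratio of strange to light quark
number susceptibilities. Continuum data with physical quark masses give this
ratio at the aspect ratio $LT=4$, but the volume correction attached to them is
an ideal gas estimate larger than their errors. We derive the correction in
full QCD in terms of the pion screening mass and its curvature in the chemical
potentials. Near the chiral limit of the broken phase, a Ward identity and a
QCD inequality show that the ratio approaches its limit from below, contrary to
that estimate. We also give a combination of boundary conditions which cancels
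the correction. Using published data and an estimate of the curvature, we find
a volume shift at the crossover of $+0.001(6)$ instead of $-0.02$, and
$\lambda_s=0.485(9)(10)(6)$ in infinite volume.
\end{abstract}

\maketitle

\section{Introduction}

An excess of strange particles was one of the first signals suggested for
quark-gluon plasma \cite{RM}. It is usually quoted through the Wroblewski
parameter $\lambda_s$ \cite{Wr}, the number of newly made $s\bar s$ pairs
divided by the mean of the numbers of new $u\bar u$ and $d\bar d$ pairs.
Fireball fits put it near 0.2 in elementary collisions and at about twice that
in nuclear ones \cite{BGS}. Gavai and Gupta \cite{GG04} proposed to obtain it
from quark number susceptibilities (QNS), as
\begin{equation}
\lambda_s=\frac{2\chi_s}{\chi_u+\chi_d}~.
\label{wrob}
\end{equation}
Their quenched continuum result, extrapolated to the transition temperature,
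agreed with the SPS and RHIC values. In full QCD they left open the dependence
on the strange quark mass, the lattice spacing and the spatial volume.

The first two have since been dealt with. A two-flavour computation on coarse
lattices gave $\lambda_s\approx0.4$ \cite{GG06}, and HotQCD has determined all
second order susceptibilities with physical quark masses in the continuum limit
\cite{HQ}. Electric charge fluctuations have also been obtained in the
continuum in \cite{Bor}. The volume remains. The data of \cite{HQ} refer to a
box of side $L=4/T$, and their charge susceptibility is flagged there as volume
dependent. In the accompanying ideal gas estimate, the pion contribution lies
about 12 per cent below its bulk value. Undoing this would lower $\lambda_s$ by
0.02, twice the error which follows from the data. The other treatments of the
volume dependence of QNS known to us also rest on ideal gases or on models
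\cite{KMR,Kl}.

We show below that no such model is needed. The closest earlier result is that
of Meyer \cite{Me}, who expressed the leading finite-size term of the free
energy through the lightest screening mass. We extend it, by L\"uscher's
graphical method \cite{Lu}, to a two-term formula for the QNS with a bound on
the remainder. We then determine its coefficient and sign near the chiral
limit, show how to cancel it, and apply it to $\lambda_s$ at the crossover. No
new simulation is reported.

\section{$\lambda_s$ from Screening Masses}

Consider QCD with $m_u=m_d=m_l>0$ and a strange quark, at temperature $T$ in a
periodic box of volume $V=L^3$. We write
\begin{equation}
P=\frac TV\ln{\cal Z},\qquad
\chi_{fg}=\left.\frac{\partial^2P}{\partial\mu_f\partial\mu_g}\right|_{\mu=0},
\qquad \chi_f=\chi_{ff}~.
\end{equation}
The susceptibility for $\mu_u=-\mu_d=\mu_I/2$ is called $\chi_I$, and that for
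$\mu_u=\mu_d=\mu_\ell$ is called $\chi_\ell$, so that
$\chi_u=\chi_I+\chi_\ell/4$. In general $\mu_I=\mu_u-\mu_d$. Quantities without
an argument $L$ refer to infinite volume.

Our assumptions are the standard ones of \cite{Lu}, applied to spatial
correlations. These decay exponentially. At long distances they are described
by a local three-dimensional theory with a field for each stable screening
state, and with couplings analytic in the $\mu_f$ near zero. The couplings are
otherwise arbitrary, and we work to all orders in them. There is no expansion
in the gauge coupling or in the density of hadrons. We take the three pions, of
screening mass $m$, to be the lightest states, as is appropriate below and
around the crossover. The next screening mass is $m'$.

Symmetry fixes the form of the pion masses at small $\mu$. The static
correlator $\langle\pi^+(x)\pi^-(0)\rangle$ depends only on $|x|$, so
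$m_+=m_-$. Charge conjugation reverses $\mu$ and exchanges $\pi^\pm$, so all
three masses are even in $\mu$. An isovector shift would split $m_+$ from $m_-$
and is therefore absent. At second order, an isotensor shift can come only from
$\mu_I^2$. Hence, up to $O(\mu^4)$,
\begin{equation}
m_0^2=m^2+\frac12\sum_{fg}s_{fg}\mu_f\mu_g,\qquad
m_\pm^2=m_0^2-r\mu_I^2,
\label{curv}
\end{equation}
which defines the dimensionless curvatures $s_{fg}$ and $r$.

Our first result is that, with $(q_u,q_d,q_s)=(1,-1,0)$,
\begin{eqnarray}
\chi_{fg}(L)&=&\chi_{fg}-\epsilon T^2\left(3s_{fg}-4r\,q_fq_g\right)
+O(e^{-\bar mL}),
\label{main}\\
\epsilon&=&\frac{3}{4\pi LT}\left(e^{-mL}+\sqrt2\,e^{-\sqrt2\,mL}\right),
\label{eps}\\
\bar m&=&\min\{(1+1/\sqrt2)\,m,\;m'\}~.
\label{mbar}
\end{eqnarray}
Here and below, remainders are understood up to powers of $L$. Since
$\bar m<2m$, terms of order $\epsilon^2$ belong to the remainder, and
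\eref{wrob} gives
\begin{equation}
\frac{\lambda_s(L)}{\lambda_s}=1-\epsilon T^2
\left(\frac{3s_{ss}}{\chi_s}+\frac{4r-3s_{uu}}{\chi_u}\right)
+O(e^{-\bar mL})~.
\label{lam}
\end{equation}

To derive \eref{main}, choose the free propagators $G_0$ to have the physical
screening masses, and write each as a sum over images,
$\sum_nG_0(x+nL)$ with $n\in{\bf Z}^3$. A connected vacuum graph becomes a sum
over assignments of integer vectors to its lines. Assignments which give the
same winding number to every closed path form a class. Summing over a class
extends the vertex integrations to all of space. The class without winding is
the infinite volume graph. Any other class is $O(e^{-m\ell L})$, where $\ell L$
is the least total length of lines with which the graph can be drawn in the box
with those windings \cite{Lu}. Call a class simple if it can be represented
with a non-zero vector on one line only.

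Every winding class which is not simple has $\ell\ge1+1/\sqrt2$. There are two
cases. Suppose first that the windings are not all parallel. Then two
fundamental cycles of a spanning tree have non-parallel windings $a$ and $b$.
If the cycles share no line, $\ell\ge|a|+|b|\ge2$. Otherwise they share one
path, and their union contains three cycles, with windings $a$, $b$ and
$a\pm b$. Each line of the union lies on two of them, so
\begin{equation}
2\ell\ge|a|+|b|+|a\pm b|\ge2+\sqrt2~.
\end{equation}
The last step holds because these three non-zero integer vectors cannot all
have unit length.

Suppose next that the windings are generated by one vector $v$. The drawing
then lifts to the cylinder ${\bf R}^3/Lv{\bf Z}$. For any generic plane normal
to $v$, the signed numbers of crossings of the lines, multiplied by $v$,
represent the class. A plane crossed only once would make the class simple.
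Every such plane is therefore crossed at least twice, and $\ell\ge2|v|\ge2$.

It remains to sum the simple classes. In such a class, mark every line which
can carry the winding by itself. Cutting any two marked lines disconnects the
graph. The marked lines thus form a ring of $k\ge1$ propagators, separated by
insertions of the one-particle irreducible self-energy $\Pi$ of the infinite
system. Each ring occurs once, with the symmetry factor $1/2k$. Summing
$\Tr(G_0\Pi)^k/2k$ over $k$ and adding the free determinant, we get
\begin{equation}
\fl P(L)-P=-\frac T2\sum_{n\ne0}\int\frac{d^3p}{(2\pi)^3}\,e^{iLn\cdot p}
\ln\det\left[G_0^{-1}(p)-\Pi(p)\right]+O(e^{-\bar mL})~.
\label{ring}
\end{equation}
Fermionic states would enter with the opposite sign, but they are heavy and go
into the remainder.

The determinant depends only on $p^2$. It is the product of $p^2+m_a^2$ over
the three pions and of a factor whose zeros and cuts lie at $p^2\le-\bar m^2$.
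A shift of the contour shows that this last factor contributes
$O(e^{-\bar mL})$. Each pion contributes $T\sum_{n\ne0}F(m_a^2,|n|L)$, where
\begin{equation}
F(m^2,x)=\frac{(1+mx)\,e^{-mx}}{4\pi x^3},\qquad
\frac{\partial F}{\partial m^2}=-\frac{e^{-mx}}{8\pi x}~.
\label{F}
\end{equation}
The terms with $|n|=1$ are those found in \cite{Me} from the spatial transfer
matrix. Since $\sqrt3>1+1/\sqrt2$, only the six vectors of length 1 and the
twelve of length $\sqrt2$ need be kept. Derivatives at $\mu=0$ insert further
vertices into the graphs, and leave the bound on the remainder unchanged. The
masses have no linear term, and by \eref{curv} the second derivatives of
$m_0^2+m_+^2+m_-^2$ are $3s_{fg}-4rq_fq_g$. Inserting this into \eref{F} gives
\eref{main}.

Free pions provide a check. They have $r=1$ and $s_{fg}=0$. Poisson summation of
their susceptibility gives the excess
$(T/2\pi L)\sum_{n\ne0}e^{-mL|n|}/|n|$, up to $O(e^{-2\pi TL})$, in agreement
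with \eref{main}. The excess is positive. For $m=140$ MeV, $T=156.5$ MeV and
$LT=4$ it is $0.010\,T^2$, on top of a bulk value of $0.211\,T^2$. The mode with
zero momentum contributes $T^2/[2(LT)^3\sinh^2(m/2T)]=0.037\,T^2$. Leaving it
out turns the excess into a deficit of 13 per cent, which has the sign and size
of the estimate in \cite{HQ}. On a periodic lattice this mode is present.

Our second result is that the sign survives all interactions near the chiral
limit. At any temperature in the chirally broken phase, as $m_l\to0$,
\begin{equation}
s_{fg}\to0,\qquad
r\to\frac{\chi_A-\chi_I}{f^2}=\frac1{u^2}-\frac{\chi_I}{f^2}\ge0~.
\label{let}
\end{equation}
Here $f$ is the screening decay constant, $\chi_A$ is the axial isospin
susceptibility, and $u$ is the pion velocity, which obeys $u^2=f^2/\chi_A$
\cite{SS}. At leading order in $m_l$, with $mL$ large and fixed, \eref{lam}
therefore becomes
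\begin{equation}
\frac{\lambda_s(L)}{\lambda_s}=1-\frac{4\epsilon T^2}{\chi_u}
\left(\frac1{u^2}-\frac{\chi_I}{f^2}\right)\le1~.
\label{chiral}
\end{equation}
This contains only quantities measured at $\mu=0$.

The first part of \eref{let} follows because the axial rotation generated by
$\gamma_5\tau_3$ commutes with every $\mu_f$. The neutral pion thus remains a
Goldstone mode at small $\mu$. Its mass obeys $f^2m_0^2=m_l\Sigma$ with
$\Sigma=\partial P/\partial m_l$, and $s_{fg}$ vanishes with $m_l$.

For $r$ we use a chiral rotation of the sources, as in the hydrodynamics of the
broken phase \cite{SS}. Extend the light mass term to
$\bar\psi(m_l+i\gamma_5\tau_aj_a)\psi$, and put $M^2=m_l^2+j^2$. An axial
rotation by an angle $\alpha$, with $\sin\alpha=j/M$, removes the source $j$.
For $j=j_3$ it leaves $\mu_I$ unchanged. For $j=j_1$ it turns $\mu_I$ into a
vector potential $\mu_I\cos\alpha$ and an axial one $\mu_I\sin\alpha$. Parity
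forbids a cross term between them. Through order $\mu_I^2$,
\begin{equation}
P=P_0(M)+\frac12\mu_I^2\left[\chi_I(M)
+\left(\chi_A(M)-\chi_I(M)\right)\frac{j_1^2}{M^2}\right]~.
\end{equation}
The pion susceptibilities $\chi_{\pi^a}=\partial^2P/\partial j_a^2$ at $j=0$
then satisfy, to the same order,
\begin{equation}
\chi_{\pi^3}=\frac{\Sigma}{m_l},\qquad
\chi_{\pi^1}-\chi_{\pi^3}=\frac{(\chi_A-\chi_I)\,\mu_I^2}{m_l^2}~.
\label{ward}
\end{equation}
As $m_l\to0$ they are dominated by the poles, $\chi_{\pi^a}=Z_a/m_a^2$. By
\eref{curv}, the masses produce a relative splitting $r\mu_I^2/m^2$, against
which that of the residues is negligible. Comparison with \eref{ward} gives
$r=(\chi_A-\chi_I)\,m^2/(m_l\Sigma)=(\chi_A-\chi_I)/f^2$.

The sign follows as in Witten's inequality for the pion mass splitting
\cite{Wi}. Let $D$ be the anti-Hermitian massless Dirac operator. Split the
propagator $S=(D+m_l)^{-1}$ into $S_+=m_l/(m_l^2-D^2)$, which commutes with
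$\gamma_5$, and $S_-=-D/(m_l^2-D^2)$, which anticommutes with it. Isovector
susceptibilities have no disconnected part. They equal
$-(T/2V)\langle\Tr S\Gamma S\Gamma\rangle$, with $\Gamma=\gamma_4$ for $\chi_I$
and $\Gamma=\gamma_4\gamma_5$ for $\chi_A$, apart from a common subtraction.
With $t_\pm=\Tr S_\pm\gamma_4S_\pm\gamma_4$, the two traces are $t_-+t_+$ and
$t_--t_+$. Hence
\begin{equation}
\chi_A-\chi_I=\frac TV\left\langle
\Tr S_+\,(\gamma_4S_+\gamma_4)\right\rangle\ge0,
\end{equation}
because both factors are positive operators and the measure is positive at
$\mu=0$. The ultraviolet logarithm in this expression is proportional to
$m_l^2$ and drops out in the chiral limit. This completes the derivation of
\eref{let}.

Our third result removes the pion term at any quark mass, without knowledge of
$m$, $r$ or $s_{fg}$. It uses twisted and G-parity boundary conditions, which
are familiar at zero temperature \cite{Tw,Wie}. Label the periodic box by p. In
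a second box, t, twist the light doublet by $\exp(i\pi\tau_3/4)$ in each
spatial direction. In a third, G, impose G-parity boundary conditions in two
directions. G-parity commutes with isospin, so $\chi_I$ is still defined there.
Then
\begin{equation}
\lambda_s=\frac{12\chi_s^{\rm t}-4\chi_s^{\rm p}}
{3\chi_\ell^{\rm t}-\chi_\ell^{\rm p}+6\chi_I^{\rm G}+2\chi_I^{\rm p}}
+O(e^{-\bar mL})~.
\label{imp}
\end{equation}

To see this, note that the new boundary conditions only attach phases to the
classes, so the bound on the remainder stands. In box t the charged pion terms
acquire the factor $\cos[\pi(n_1+n_2+n_3)/2]$, which sums to zero over $|n|=1$
and over $|n|=\sqrt2$. Only the neutral pion is left. For $\chi_s$ and
$\chi_\ell$, where $r$ does not enter, the correction is thus one third of the
periodic one, and it cancels in $(3\chi^{\rm t}-\chi^{\rm p})/2$. In box G all
three pions acquire $(-1)^{n_1+n_2}$, whose average over either shell is
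$-1/3$. The correction therefore cancels in
$(3\chi_I^{\rm G}+\chi_I^{\rm p})/4$. Using $\chi_u=\chi_I+\chi_\ell/4$ gives
\eref{imp}.

We turn now to the data. The net number of up quarks is $B+Q$, so
$\chi_u/T^2=\chi_2^B+\chi_2^Q+2\chi_{11}^{BQ}$ in the notation of \cite{HQ}. At
the crossover, $T_{pc}=156.5(1.5)$ MeV \cite{Tc}, Table III of \cite{HQ} gives
$\chi_u/T^2=0.577$ and $\chi_s/T^2=0.279$. Hence
\begin{equation}
\lambda_s(LT=4)=0.484(9)(10)~.
\label{raw}
\end{equation}
The first error combines in quadrature those quoted at 155 MeV. The second
comes from $T_{pc}$ and the temperature scale, through the slope
$d\lambda_s/dT=0.006/$MeV of the same data.

The pion screening mass at 154 MeV is $m/T=1.25(2)$ \cite{Kr}, about 40 per
cent above the vacuum pion mass. For $LT=4$ this gives
$\epsilon=4.7\times10^{-4}$, and \eref{lam} reads
\begin{equation}
\frac{\lambda_s}{\lambda_s(LT=4)}-1
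=10^{-3}\left(3.3\,r+5.1\,s_{ss}-2.5\,s_{uu}\right)~.
\label{num}
\end{equation}
A 12 per cent deficit of the free pion term in $\chi_u$ would require
$3s_{uu}-4r>50$.

The curvatures themselves we can only estimate. At 128 MeV, \cite{Kr} finds
$f/T=0.569(4)$ and $u=0.81$--$0.83$. A short extrapolation of \cite{HQ} gives
$\chi_I/T^2\simeq0.22$ there, and \eref{let} yields $r\simeq0.8$. At the
crossover, $f^2$ has fallen by an order of magnitude and the difference of
vector and axial correlators by more \cite{Kr}. We therefore keep $r=0.8$ as
the central value.

For $s_{ff}$ we assume that a chemical potential acts on the neutral pion as it
does on the condensate, by the shift $T\to T+\kappa_{ff}\mu_f^2/T$. Then
$s_{ff}=4\kappa_{ff}(m/T)\,dm/dT$. The curvatures of the crossover line
\cite{Tc} give $\kappa_{ss}=\kappa_2^S\simeq0.017$ and
\begin{equation}
\kappa_{uu}=\frac32\kappa_2^B+3\kappa_2^Q-2\kappa_2^I-\frac12\kappa_2^S
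\simeq0.05~.
\end{equation}
With $dm/dT\simeq4$ \cite{Scr}, we get $s_{uu}\simeq1$ and $s_{ss}\simeq0.34$.

These values shift $\lambda_s$ by $+0.001$. Varying them independently over
$0\le r\le3$, $0\le s_{uu}\le3$ and $0\le s_{ss}\le1$ keeps the shift between
$-0.004$ and $+0.007$. In infinite volume, therefore,
\begin{equation}
\lambda_s(T_{pc})=0.485(9)(10)(6),
\label{final}
\end{equation}
where the last error covers this range. The ideal gas correction would have
given 0.46.

Smaller boxes are less forgiving. The aspect ratio $LT=2$ was found sufficient
on coarse lattices \cite{GG06}. With physical masses at 128 MeV, where
$m/T=1.14$ \cite{Kr}, the $r$ term at $LT=2$ is about $0.06\,T^2$, roughly a
fifth of $\chi_u$. Although $mL$ is then too small for precision, such a box
clearly calls for \eref{main} or \eref{imp}.

The value \eref{final} has the following limitations, the most serious coming
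first.

\begin{itemize}

\item It is the susceptibility ratio \eref{wrob} at $\mu=0$. Its identification
with a ratio of produced pairs, and its use at the baryon densities of the SPS,
rest on the same assumptions as in \cite{GG04}. Nothing here tests them.

\item Equations \eref{main}, \eref{lam} and \eref{imp} hold at physical quark
masses, but \eref{let} is derived only in the chiral limit. The curvatures used
at the crossover are estimates, so the last error in \eref{final} is not a
proven bound. They can be measured from chemical potential derivatives of
screening correlators \cite{TARO}, or avoided by means of \eref{imp}.

\item We have taken over the continuum extrapolation of \cite{HQ}, without
covariances. On staggered lattices most pion tastes are too heavy, and the
extrapolated data may contain only part of the volume effect. The range we
allow includes a vanishing correction.

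\item The expansion is asymptotic, and the isoscalar scalar screening mass at
the crossover is poorly known. Such a state adds a term of the form
\eref{main} with its own mass and curvature. Even at $m'=1.5\,m$, its
$\epsilon$ would be only 7 per cent of that of a pion.

\end{itemize}

\section{Summary}

The volume dependence of the QNS, and hence of $\lambda_s$, is fixed in full
QCD by the pion screening mass and its curvature in the chemical potentials.
Near the chiral limit of the broken phase, the curvature follows from the pion
velocity, the decay constant and the isospin susceptibility, and a finite box
lowers $\lambda_s$. Three boundary conditions suffice to cancel the pion term
and to reduce the error from $e^{-mL}$ to $e^{-\bar mL}$. Applied to published
continuum data, with estimated curvatures, these results replace an ideal gas
correction of $-4$ per cent by one well inside the errors. The resulting value
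at the crossover, $\lambda_s\simeq0.485$, is a little more than twice that
found in elementary collisions.

\begin{thebibliography}{99}

\bibitem{RM} J. Rafelski and B. M\"uller, Phys. Rev. Lett. 48 (1982) 1066.

\bibitem{Wr} A. Wr\'oblewski, Acta Phys. Pol. B 16 (1985) 379.

\bibitem{BGS} F. Becattini, M. Ga\'zdzicki and J. Sollfrank, Eur. Phys. J. C 5
(1998) 143.

\bibitem{GG04} R. V. Gavai and S. Gupta, hep-ph/0403172.

\bibitem{GG06} R. V. Gavai and S. Gupta, Phys. Rev. D 73 (2006) 014004,
hep-lat/0510044.

\bibitem{HQ} D. Bollweg et al. (HotQCD), Phys. Rev. D 104 (2021) 074512,
arXiv:2107.10011. The volume estimate is in Section V B.

\bibitem{Bor} S. Bors\'anyi et al., arXiv:2606.14491.

\bibitem{KMR} F. Karsch, K. Morita and K. Redlich, Phys. Rev. C 93 (2016)
034907.

\bibitem{Kl} G. Almasi, R. Pisarski and V. Skokov, Phys. Rev. D 95 (2017)
056015; B. Klein, arXiv:1710.05357.

\bibitem{Me} H. B. Meyer, JHEP 07 (2009) 059, arXiv:0905.1663.

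\bibitem{Lu} M. L\"uscher, Commun. Math. Phys. 104 (1986) 177.

\bibitem{SS} D. T. Son, Phys. Rev. Lett. 84 (2000) 3771; D. T. Son and
M. A. Stephanov, Phys. Rev. D 66 (2002) 076011.

\bibitem{Wi} E. Witten, Phys. Rev. Lett. 51 (1983) 2351.

\bibitem{Tw} C. T. Sachrajda and G. Villadoro, Phys. Lett. B 609 (2005) 73;
R. A. Brice\~no, Z. Davoudi, T. C. Luu and M. J. Savage, Phys. Rev. D 89 (2014)
074509.

\bibitem{Wie} U.-J. Wiese, Nucl. Phys. B 375 (1992) 45.

\bibitem{Tc} A. Bazavov et al. (HotQCD), Phys. Lett. B 795 (2019) 15,
arXiv:1812.08235.

\bibitem{Kr} A. Krasniqi, M. C\`e, R. J. Hudspith and H. B. Meyer,
arXiv:2407.01657.

\bibitem{Scr} A. Bazavov et al. (HotQCD), Phys. Rev. D 100 (2019) 094510,
arXiv:1908.09552.

\bibitem{TARO} QCD-TARO Collaboration, hep-lat/0110223; R. Thakkar and
P. Hegde, arXiv:2304.10884.

\end{thebibliography}

\end{document}
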